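\documentclass[11pt,a4paper]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xlex}{\mathcal{X}_{\circ}}
\newcommand{\dlex}{d_{\circ}}
\newcommand{\cf}{\overline{\chi}_f}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}

\title{The Shannon capacity of lexicographic products,\\ graph limits, and substitution}
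\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\small
\centerline{\textbf{Abstract}}
\vspace{0.4em}
The Shannon capacity of graphs (Shannon 1956) is neither multiplicative nor additive (Haemers 1979, Alon 1998), and so it is poorly understood even for graphs that are assembled from small pieces. For the lexicographic product $G\circ H$, Sason (2026) showed that the capacity can be much larger than the product of the capacities of $G$ and $H$. He bounded it above by the capacity of the strong product $G\boxtimes H$, and left the precise relation between the two products as an open problem.

We settle this problem. We also relate the answer to the graph limit approach of de Boer, Buys and Zuiddam (2024), in which a graph is studied through simpler graphs that approximate it in the asymptotic spectrum distance.

(1) We prove that $G\circ H$, $H\circ G$ and $G\boxtimes H$ have the same Shannon capacity, for all graphs $G$ and $H$.

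(2) We prove that the Shannon capacity of every graph is attained by a point of the asymptotic spectrum that is multiplicative under the lexicographic product. These points define a coarser distance, which still controls the capacity and for which graph substitution is continuous. We obtain a formula for the capacity of an arbitrary substitution.

(3) We prove that the coarser distance is needed. In the original distance, the two products of $G$ with the edgeless graph on $k$ vertices are $(\cf(G)-\Theta(G)+o(1))k$ apart, where $\cf$ is the fractional clique covering number. In particular, some points of the asymptotic spectrum are not multiplicative under the lexicographic product.

\normalsize
\tableofcontents

\section{Introduction}\label{sec:intro}

The Shannon capacity $\Theta(G)$, introduced in 1956 \cite{Shannon}, is the number of messages per symbol that can be sent without any error over a channel whose confusable pairs of symbols are the edges of $G$. One reason it has resisted computation is that it does not decompose. Haemers \cite{Haemers} found graphs with $\Theta(G\boxtimes H)>\Theta(G)\Theta(H)$, and Alon \cite{Alon} found the analogous phenomenon for the disjoint union. A code that uses two channels jointly can thus beat every pair of separate codes.

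The lexicographic product $G\circ H$ combines two channels in a more restrictive way: two $H$-symbols can be told apart only if they are sent with the same $G$-symbol. It is the basic case of substituting graphs for the vertices of a graph, and it is well understood in the neighbouring problem of index coding \cite{AK}. Sason \cite{Sason} recently studied its Shannon capacity. He proved that
\begin{equation}\label{eq:sason}
\Theta(G)\Theta(H)\;\leq\;\Theta(G\circ H)\;\leq\;\Theta(G\boxtimes H),
\end{equation}
showed that the first inequality can be strict by an arbitrarily large factor, and determined the capacity for several families of products. He posed the relation between the capacities of the lexicographic and the strong product as an open problem.

The standard tools do not decide whether the second inequality in \eqref{eq:sason} can be strict. The Lov\'asz theta function \cite{Lovasz} and the fractional Haemers bound \cite{BukhCox} take the same value on both products (see \cite{Sason}), so they cannot separate them. On the other hand, a joint code for the strong product is usually not a code for the lexicographic product. For instance, $\alpha(C_7\boxtimes\overline{C_7})=7$, while $\alpha(C_7\circ\overline{C_7})=6$.

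In this paper we prove that the second inequality in \eqref{eq:sason} is always an equality. We then relate this to the work of de Boer, Buys and Zuiddam \cite{dBBZ}, who proposed to reach the capacity of a graph through a sequence of simpler auxiliary graphs, and who introduced the asymptotic spectrum distance to measure such approximations. The equality leads to a coarser version of this distance. Our main results are as follows.
\begin{itemize}
\item \textbf{Equality of capacities.} The lexicographic and the strong product have the same Shannon capacity, also after multiplying both by any third graph. (Section~\ref{subsec:intro:equal})
\item \textbf{A coarser distance, and substitution.} The capacity is determined by the spectral points that are multiplicative under $\circ$. As a consequence, the graph limit approach can be applied to one module of a graph at a time. (Section~\ref{subsec:intro:subst})
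\item \textbf{The distance between the two products.} In the original distance the two products can be far apart, and we determine the largest possible normalized distance for every $G$. (Section~\ref{subsec:intro:dist})
\end{itemize}

\subsection{Shannon capacity and asymptotic spectrum distance}

We give the main notions here and the details in Section~\ref{sec:prelim}. The Shannon capacity is $\Theta(G)=\lim_n\alpha(G^{\boxtimes n})^{1/n}$. Building on work of Strassen \cite{Strassen}, Zuiddam \cite{Zuiddam} proved that $\Theta(G)=\min_{F\in\X}F(G)$. Here $\X$, the asymptotic spectrum, consists of all normalized graph parameters that are additive, multiplicative under $\boxtimes$, and monotone. The distance of \cite{dBBZ} is
\[
d(G,H)=\sup_{F\in\X}|F(G)-F(H)|,
\]
and graphs that are close in this distance have close capacities. We write $E_k$ for the edgeless graph on $k$ vertices and $\cf$ for the fractional clique covering number.

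\subsection{Equality of capacities}\label{subsec:intro:equal}

\begin{theorem}[Theorem~\ref{th:equal}]\label{th:intro:equal}
For all graphs $G$ and $H$,
\[
\Theta(G\circ H)=\Theta(H\circ G)=\Theta(G\boxtimes H).
\]
\end{theorem}

It follows that $\Theta(G\circ\overline G)=|V(G)|$ for every vertex-transitive graph $G$. For example, $\Theta(C_7\circ\overline{C_7})=7$, although the capacity of neither factor is known.

The auxiliary graphs in our proof are \emph{lexicographic} powers of the \emph{strong} product, in which large independent sets are easy to find. We map them into \emph{strong} powers of the \emph{lexicographic} product, with vanishing overhead, by sending the two halves of each codeword in consecutive blocks. Spreading a message over two blocks in this way is the block Markov coding of Cover and El Gamal \cite{CoverElGamal}. Up to reversing time, our decoding order is the backward decoding of Willems and van der Meulen \cite{WvdM}.

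\subsection{A coarser distance, and substitution}\label{subsec:intro:subst}

Let $\Xlex$ be the set of $F\in\X$ that satisfy $F(G\circ H)=F(G)F(H)$ for all $G,H$. We strengthen the duality theorem of \cite{Zuiddam} as follows.

\begin{theorem}[Theorem~\ref{th:reduced}]\label{th:intro:reduced}
For every graph $G$ we have $\Theta(G)=\min_{F\in\Xlex}F(G)$.
\end{theorem}

Taking the supremum over $\Xlex$ in place of $\X$ therefore gives a distance $\dlex\leq d$ that still controls the capacity. Unlike $d$, it does not distinguish the two products.

For a family of graphs $\bH=(H_v)_{v\in V(G)}$, let $G\circ\bH$ be obtained by substituting $H_v$ for each vertex $v$ of $G$. We prove that for $F\in\Xlex$ the value $F(G\circ\bH)$ depends on $\bH$ only through the numbers $F(H_v)$ (Theorem~\ref{th:subst}). This gives a formula for $\Theta(G\circ\bH)$, and it lets us take graph limits inside a graph.

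\begin{theorem}[Corollary~\ref{cor:local}]\label{th:intro:local}
Suppose that $H_v^{(i)}$ converges to $H_v$ in the asymptotic spectrum distance, for every $v\in V(G)$. Then $\Theta(G\circ\bH^{(i)})$ converges to $\Theta(G\circ\bH)$.
\end{theorem}

\subsection{The distance between the two products}\label{subsec:intro:dist}

The most direct explanation for Theorem~\ref{th:intro:equal} would be that $d(G\circ H,G\boxtimes H)=0$, or in other words that $\Xlex=\X$. We prove that this is false.

\begin{theorem}[Theorem~\ref{th:dist}]\label{th:intro:dist}
For every graph $G$,
\[
\lim_{k\to\infty}\frac{d(G\circ E_k,\,G\boxtimes E_k)}{k}=\cf(G)-\Theta(G).
\]
\end{theorem}

For the five-cycle the limit is $5/2-\sqrt5>0$. So for large $k$ the graphs $C_5\circ E_k$ and $C_5\boxtimes E_k$ are not asymptotically equivalent, even though exchanging them never changes the Shannon capacity of a sum, product or substitution.

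\subsection{Paper overview}

Section~\ref{sec:prelim} fixes notation and recalls duality. In Section~\ref{sec:equal} we prove the equality of capacities. In Section~\ref{sec:subst} we develop the coarser distance and apply it to substitution. In Section~\ref{sec:dist} we compute the distance between the two products. Section~\ref{sec:discussion} lists open problems. Appendix~\ref{sec:app} contains the general duality argument that we use in Section~\ref{sec:subst}.

\section{Graph products and the asymptotic spectrum}\label{sec:prelim}

In this section we describe both products in terms of their non-edges, which is the convenient language for all our proofs. We then recall duality and derive bounds on $F(G\circ H)$ that hold for every spectral point $F$.

\subsection{Products and cohomomorphisms}

Graphs are finite and simple, and they are nonempty except in Appendix~\ref{sec:app}. We write $u\perp v$ if the vertices $u$ and $v$ are distinct and non-adjacent. Both products have vertex set $V(G)\times V(H)$, and they are defined by
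\begin{alignat*}{2}
(g,h)&\perp(g',h')\text{ in }G\boxtimes H &&\iff g\perp g'\ \text{ or }\ h\perp h',\\
(g,h)&\perp(g',h')\text{ in }G\circ H &&\iff g\perp g'\ \text{ or }\ (g=g'\text{ and }h\perp h').
\end{alignat*}
Thus $c\perp c'$ in the strong power $G^{\boxtimes t}$ if $c_j\perp c'_j$ for \emph{some} $j$. In the lexicographic power $G^{\circ t}$, we have $c\perp c'$ if $c\neq c'$ and $c_j\perp c'_j$ for the \emph{first} $j$ with $c_j\neq c'_j$.

We write $G\sqcup H$ for the disjoint union. We will use that $\Theta(G)=\sup_n\alpha(G^{\boxtimes n})^{1/n}$ and that $\Theta(G^{\boxtimes n})=\Theta(G)^n$.

A \emph{cohomomorphism} $G\to H$ is a map of vertex sets that preserves $\perp$. We write $G\leq H$ if there is one. This relation is preserved by $\sqcup$ and $\boxtimes$, and both $\alpha$ and $\Theta$ are monotone under it.

\begin{lemma}\label{lem:basic}
Let $G,H$ be graphs and $n\geq1$.
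\begin{enumerate}[\upshape(a)]
\item $G\circ H\leq G\boxtimes H$.
\item $G^{\boxtimes n}\circ H^{\boxtimes n}\leq(G\circ H)^{\boxtimes n}$.
\item $E_{\alpha(G)}\boxtimes H\leq G\circ H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the identity map. For (b), map $(x,y)$ to $((x_i,y_i))_i$. If $x\perp x'$, then $x_i\perp x'_i$ for some $i$. If $x=x'$ and $y\perp y'$, then $x_i=x'_i$ and $y_i\perp y'_i$ for some $i$. In both cases $(x_i,y_i)\perp(x'_i,y'_i)$. For (c), restrict the first component to a maximum independent set of $G$.
\end{proof}

\subsection{Asymptotic spectrum duality}

The \emph{asymptotic spectrum} $\X$ is the set of functions $F$ from graphs to $\RR_{\geq0}$ that are monotone under $\leq$ and satisfy
\[
F(G\sqcup H)=F(G)+F(H),\qquad F(G\boxtimes H)=F(G)F(H),\qquad F(E_k)=k.
\]
Note that $F(G)\geq1$, because $E_1\leq G$. We write $G\lesssim H$ if there are integers $m_n\geq n$ with $m_n=n+o(n)$ and $G^{\boxtimes n}\leq H^{\boxtimes m_n}$ for all $n$.

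\begin{theorem}[\cite{Zuiddam}; see also \cite{dBBZ}]\label{th:duality}
Let $G,H$ be graphs.
\begin{enumerate}[\upshape(a)]
\item $\Theta(G)=\min_{F\in\X}F(G)$.
\item $\cf\in\X$, and $F(G)\leq\cf(G)$ for every $F\in\X$.
\item $G\lesssim H$ if and only if $F(G)\leq F(H)$ for every $F\in\X$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:sandwich}
For every $F\in\X$ we have $\Theta(G)F(H)\leq F(G\circ H)\leq F(G)F(H)$.
\end{lemma}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:basic}(a). Parts (b) and (c) give $\alpha(G^{\boxtimes n})F(H)^n\leq F(G\circ H)^n$. Now take $n$th roots and let $n\to\infty$.
\end{proof}

We will see that the upper bound is an equality at enough points to determine the capacity (Section~\ref{sec:subst}), while other points come arbitrarily close to the lower bound (Section~\ref{sec:dist}).

\section{The Shannon capacity of lexicographic products}\label{sec:equal}

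In this section we prove Theorem~\ref{th:intro:equal}. We first construct the cohomomorphism from the auxiliary graphs, and then pass to the limit. We carry along a third factor $K$, which we will need in Section~\ref{sec:subst}.

\subsection{Staggering the two factors}

An $H$-symbol is useful only when it sits above a $G$-symbol on which two words agree. We arrange this by placing each $H$-symbol one position earlier than the $G$-symbol it belongs to, as in Table~\ref{tab:stagger}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
position & $0$ & $1$ & $2$ & $\cdots$ & $t-1$ & $t$\\
\midrule
$G$-symbol & $*$ & $g_1$ & $g_2$ & $\cdots$ & $g_{t-1}$ & $g_t$\\
$H$-symbol & $h_1$ & $h_2$ & $h_3$ & $\cdots$ & $h_t$ & $*$\\
\bottomrule
\end{tabular}
\caption{The staggered word. Each star is a fixed vertex.}
\label{tab:stagger}
\end{table}

\begin{lemma}\label{lem:stagger}
For all graphs $G,H,K$ and all $t\geq1$,
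\[
(G\boxtimes H\boxtimes K)^{\circ t}\leq\bigl((G\circ H)\boxtimes K\bigr)^{\boxtimes(t+1)}.
\]
\end{lemma}
\begin{proof}
Fix vertices $g_0\in V(G)$, $h_{t+1}\in V(H)$ and $z_0\in V(K)$. Given $c=(c_1,\ldots,c_t)$ with $c_j=(g_j,h_j,z_j)$, we map it to $(b_0,\ldots,b_t)$, where
\[
b_j=\bigl((g_j,h_{j+1}),\,z_j\bigr).
\]
Suppose $c\perp c'$, and let $j\geq1$ be the first index with $c_j\neq c'_j$. Then $c_j\perp c'_j$. If $g_j\perp g'_j$ or $z_j\perp z'_j$, then $b_j\perp b'_j$. Otherwise $h_j\perp h'_j$. We have $g_{j-1}=g'_{j-1}$, by the choice of $j$ if $j\geq2$ and because $g_0$ is fixed if $j=1$. Hence $(g_{j-1},h_j)\perp(g'_{j-1},h'_j)$ in $G\circ H$, and so $b_{j-1}\perp b'_{j-1}$.
\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{th:equal}
For all graphs $G,H,K$,
\[
\Theta\bigl((G\circ H)\boxtimes K\bigr)=\Theta(G\boxtimes H\boxtimes K).
\]
In particular, $\Theta(G\circ H)=\Theta(H\circ G)=\Theta(G\boxtimes H)$.
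\end{theorem}
\begin{proof}
Write $L=(G\circ H)\boxtimes K$ and $W=G\boxtimes H\boxtimes K$. By Lemma~\ref{lem:basic}(a) we have $\Theta(L)\leq\Theta(W)$.

For the converse, apply Lemma~\ref{lem:stagger} to the $n$th strong powers of $G$, $H$ and $K$, and then apply Lemma~\ref{lem:basic}(b). This gives
\[
(W^{\boxtimes n})^{\circ t}
\leq\bigl((G^{\boxtimes n}\circ H^{\boxtimes n})\boxtimes K^{\boxtimes n}\bigr)^{\boxtimes(t+1)}
\leq L^{\boxtimes n(t+1)}.
\]
If $C$ is an independent set in $W^{\boxtimes n}$, then $C^t$ is an independent set in $(W^{\boxtimes n})^{\circ t}$. Therefore
\[
\alpha(W^{\boxtimes n})^t\leq\alpha(L^{\boxtimes n(t+1)})\leq\Theta(L)^{n(t+1)}.
\]
Letting $t\to\infty$ we find $\alpha(W^{\boxtimes n})^{1/n}\leq\Theta(L)$ for every $n$, so $\Theta(W)\leq\Theta(L)$.

For the last statement, take $K=E_1$ and use that $\boxtimes$ is commutative.
\end{proof}

\begin{corollary}\label{cor:transitive}
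If $G$ is vertex-transitive, then $\Theta(G\circ\overline G)=|V(G)|$.
\end{corollary}
\begin{proof}
Lov\'asz \cite{Lovasz} proved that $\Theta(G\boxtimes\overline G)=|V(G)|$ for vertex-transitive $G$. Now apply Theorem~\ref{th:equal}.
\end{proof}

\begin{example}
The codes behind Corollary~\ref{cor:transitive} are simple to write down. Fix $v_0$ and $v_{t+1}$, and let $v_1,\ldots,v_t$ range over $V(G)$. The words
\[
\bigl((v_0,v_1),(v_1,v_2),\ldots,(v_t,v_{t+1})\bigr)
\]
form an independent set of size $|V(G)|^t$ in $(G\circ\overline G)^{\boxtimes(t+1)}$.
\end{example}

Theorem~\ref{th:equal} also applies to graphs that are not products. It says that, among all ways of attaching copies of $H$ along the edges of $G$, the strong product has the smallest capacity.

\begin{corollary}\label{cor:bundle}
Let $Z$ be a graph whose vertex set is partitioned into sets $Z_v$ for $v\in V(G)$. Suppose that each $Z_v$ induces a copy of $H$, and that there are no edges between $Z_u$ and $Z_v$ whenever $u\perp v$. Then $\Theta(Z)\geq\Theta(G\boxtimes H)$.
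\end{corollary}
\begin{proof}
The isomorphisms from $H$ to the parts $Z_v$ combine to a cohomomorphism $G\circ H\to Z$.
\end{proof}

\section{A coarser distance, and substitution}\label{sec:subst}

In Section~\ref{sec:equal} we showed that the capacity does not distinguish the two products. Here we translate this into a statement about the asymptotic spectrum. We then use it to treat substitutions in which different vertices receive different graphs.

\subsection{Lexicographically multiplicative points}

\begin{definition}
Let $\Xlex$ be the set of $F\in\X$ such that $F(G\circ H)=F(G)F(H)$ for all graphs $G,H$. We define
\[
\dlex(G,H)=\sup_{F\in\Xlex}|F(G)-F(H)|.
\]
\end{definition}

Like $d$, the function $\dlex$ is a pseudometric on graphs.

\begin{theorem}\label{th:reduced}
For every graph $G$ we have $\Theta(G)=\min_{F\in\Xlex}F(G)$. Consequently,
\[
|\Theta(G)-\Theta(H)|\leq\dlex(G,H)\leq d(G,H)
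\]
for all graphs $G,H$.
\end{theorem}
\begin{proof}
Write $A\preceq B$ if $\Theta(A\boxtimes K)\leq\Theta(B\boxtimes K)$ for every graph $K$. By Lemma~\ref{lem:app} there is an $F\in\X$ that is monotone under $\preceq$ and satisfies $F(G)=\Theta(G)$. Theorem~\ref{th:equal} says that $A\circ B\preceq A\boxtimes B\preceq A\circ B$ for all $A,B$. Hence $F(A\circ B)=F(A)F(B)$, that is, $F\in\Xlex$. Every other element of $\Xlex$ is at least $\Theta(G)$ on $G$, by Theorem~\ref{th:duality}(a).

With the same $F$ we have $\Theta(H)\leq F(H)\leq\Theta(G)+\dlex(G,H)$. The second statement follows by symmetry.
\end{proof}

\subsection{Substitution}

Let $G$ be a graph with vertex set $V$ and let $\bH=(H_v)_{v\in V}$ be a family of graphs. The \emph{substitution} $G\circ\bH$ has as vertices the pairs $(v,h)$ with $h\in V(H_v)$. We have $(v,h)\perp(v',h')$ if $v\perp v'$, or if $v=v'$ and $h\perp h'$.

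To describe its spectral values we need a weighted version of $F$. For a nonzero $P\in\NN^V$, put $|P|=\sum_vP_v$. Let $G_P$ be the subgraph of $G^{\boxtimes|P|}$ induced by the words in which each $v$ occurs exactly $P_v$ times.

\begin{definition}
For $F\in\X$ and $w\in\RR_{>0}^V$, let
\[
F(G,w)=\sup_{P\neq0}\Bigl(F(G_P)\prod_{v\in V}w_v^{P_v}\Bigr)^{1/|P|}.
\]
\end{definition}

This is a weighted form of the probabilistic refinement of Vrana \cite{Vrana}. It is nondecreasing in each $w_v$, and $F(G,\lambda w)=\lambda F(G,w)$ for $\lambda>0$. The next theorem is an analogue of the substitution lemma for graph entropy of K\"orner, Simonyi and Tuza \cite{KST}.

\begin{theorem}\label{th:subst}
For every $F\in\Xlex$ we have $F(G\circ\bH)=F\bigl(G,(F(H_v))_{v\in V}\bigr)$. Consequently,
\[
\Theta(G\circ\bH)=\min_{F\in\Xlex}F\bigl(G,(F(H_v))_{v\in V}\bigr).
\]
\end{theorem}

We prove the theorem one type $P$ at a time. Put $Y=G\circ\bH$ and $n=|P|$. We write a vertex of $Y^{\boxtimes n}$ as $(x,h)$, with $x\in V^n$ and $h_i\in V(H_{x_i})$. Let $Y_P$ be the subgraph induced by the vertices with $x\in V(G_P)$. For any family $\bA=(A_v)_{v\in V}$, let $\bA^P$ be the strong product that contains $P_v$ factors $A_v$ for each $v$.

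\begin{lemma}\label{lem:type}
For every $F\in\Xlex$ we have $F(Y_P)=F(G_P)F(\bH^P)$.
\end{lemma}
\begin{proof}
For any family $\bA$ and any $x\in V(G_P)$, permuting the factors gives an isomorphism from $\bA^P$ to $A_{x_1}\boxtimes\cdots\boxtimes A_{x_n}$. We fix one and denote it by $a\mapsto a^x$.

The map $(x,a)\mapsto(x,a^x)$ is a cohomomorphism $G_P\circ\bH^P\to Y_P$. Indeed, if $x\perp x'$, then $x_i\perp x'_i$ for some $i$. If $x=x'$ and $a\perp a'$, then $a$ and $a'$ are permuted in the same way, so $(a^x)_i\perp((a')^x)_i$ for some $i$. Since $F\in\Xlex$, it follows that $F(Y_P)\geq F(G_P)F(\bH^P)$.

For the other inequality we pad the graphs $H_v$ so that they become isomorphic. Let $U$ be the strong product of all the $H_v$. Let $A_v$ be the strong product of the $H_u$ with $u\neq v$, where an empty product is $E_1$. Fix isomorphisms $\iota_v:H_v\boxtimes A_v\to U$. We claim that
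\[
\bigl((x,h),a\bigr)\mapsto(x,u),\qquad u_i=\iota_{x_i}\bigl(h_i,(a^x)_i\bigr),
\]
is a cohomomorphism $Y_P\circ\bA^P\to G_P\boxtimes U^{\boxtimes n}$. Suppose $((x,h),a)\perp((x',h'),a')$. There are three cases.
\begin{enumerate}[(i)]
\item For some $i$ we have $x_i\perp x'_i$. Then $x\perp x'$.
\item For some $i$ we have $x_i=x'_i$ and $h_i\perp h'_i$. The same isomorphism $\iota_{x_i}$ is applied to both words at position $i$, so $u_i\perp u'_i$.
\item We have $(x,h)=(x',h')$ and $a\perp a'$. Then $(a^x)_i\perp((a')^x)_i$ for some $i$, and again $u_i\perp u'_i$.
\end{enumerate}
This proves the claim. Since $U^{\boxtimes n}$ is isomorphic to $\bH^P\boxtimes\bA^P$, applying $F$ gives
\[
F(Y_P)F(\bA^P)\leq F(G_P)F(\bH^P)F(\bA^P).
\]
It remains to divide by $F(\bA^P)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subst}]
The graphs $Y_P$ with $|P|=n$ are induced subgraphs of $Y^{\boxtimes n}$ that partition its vertex set, and there are at most $(n+1)^{|V|}$ of them. The identity map is a cohomomorphism from $Y^{\boxtimes n}$ to their disjoint union. Hence
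\[
\max_{|P|=n}F(Y_P)\leq F(Y)^n\leq(n+1)^{|V|}\max_{|P|=n}F(Y_P).
\]
It follows that $F(Y)=\sup_{P\neq0}F(Y_P)^{1/|P|}$. Lemma~\ref{lem:type} now gives the first statement, and Theorem~\ref{th:reduced} gives the second.
\end{proof}

\subsection{Graph limits inside modules}

A \emph{module} of a graph is a set of vertices such that every other vertex is adjacent to all of them or to none of them. The modules are exactly the sets that can arise from substituting a graph for a vertex. We can now bound the effect of replacing modules by nearby graphs.

\begin{corollary}\label{cor:local}
Suppose $\dlex(H_v,H'_v)\leq\delta$ for every $v\in V(G)$. Then
\[
|\Theta(G\circ\bH')-\Theta(G\circ\bH)|\leq\dlex(G\circ\bH',G\circ\bH)\leq\delta\,\cf(G\circ\bH).
\]
\end{corollary}
\begin{proof}
Let $F\in\Xlex$. The numbers $F(H_v)$ and $F(H'_v)$ are at least $1$ and differ by at most $\delta$, so each is at most $1+\delta$ times the other. By Theorem~\ref{th:subst}, and since $F(G,\cdot)$ is nondecreasing and homogeneous, the same holds for $F(G\circ\bH)$ and $F(G\circ\bH')$. These two numbers thus differ by at most $\delta F(G\circ\bH)\leq\delta\,\cf(G\circ\bH)$. The first inequality is Theorem~\ref{th:reduced}.
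\end{proof}

Since $\dlex\leq d$, this proves Theorem~\ref{th:intro:local}.

\begin{example}
For $p/q\geq2$, the fraction graph $E_{p/q}$ has vertex set $\mathbb{Z}/p\mathbb{Z}$, and distinct vertices are adjacent if their cyclic distance is less than $q$. By \cite[Theorem~1.1]{dBBZ}, we have $d(E_{r_i},E_r)\to0$ whenever rationals $r_i$ decrease to a rational $r\geq2$. Corollary~\ref{cor:local} shows that, for every graph $G$, the capacity of $G\circ(E_{r_v})_{v\in V(G)}$ is jointly right-continuous in the parameters $r_v$.
\end{example}

\section{The distance between the two products}\label{sec:dist}

By definition, $\dlex(G\circ H,G\boxtimes H)=0$. In this section we show that the original distance behaves very differently, already for $H=E_k$.

The graph $G\boxtimes E_k$ consists of $k$ disjoint copies of $G$, so the degrees in its powers do not depend on $k$. We first show that, in powers of $G\circ E_k$, an induced subgraph with such small degrees cannot be much larger than an independent set. We then use duality to turn this obstruction into a spectral point.

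\subsection{Induced subgraphs of small degree}

\begin{lemma}\label{lem:sparse}
Let $G$ be a graph on $N$ vertices and let $k,m,r\geq1$ be integers. Let $S$ be a set of vertices of $(G\circ E_k)^{\boxtimes m}$ that induces a subgraph of maximum degree at most $k^r$. Then
\[
|S|\leq2k^m\,\alpha(G^{\boxtimes m})\sum_{j<r}\binom mjN^j.
\]
\end{lemma}
\begin{proof}
We write vertices as $(x,a)$ with $x\in V(G)^m$ and $a\in[k]^m$. Call an edge between $(x,a)$ and $(x',a')$ \emph{long} if $x$ and $x'$ differ in at least $r$ positions.

For every $i\in[m]$ and $v\in V(G)$, choose $\lambda(i,v)\in[k]$ uniformly and independently. Let
\[
Z=\{(x,a):a_i=\lambda(i,x_i)\text{ for all }i\}.
\]
Two elements of $Z$ with $x_i=x'_i$ also have $a_i=a'_i$. Hence $(x,a)\mapsto x$ is an isomorphism from the subgraph induced by $Z$ to $G^{\boxtimes m}$.

A fixed vertex lies in $Z$ with probability $k^{-m}$. For both ends of a fixed long edge to lie in $Z$, at least $m+r$ distinct values $\lambda(i,v)$ are prescribed, so this has probability at most $k^{-m-r}$. There are at most $|S|k^r/2$ edges inside $S$. Let $e$ be the number of long edges inside $S\cap Z$. Then
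\[
\mathbb{E}\bigl[\,|S\cap Z|-e\,\bigr]\geq\frac{|S|}{k^m}-\frac{|S|k^r}{2k^{m+r}}=\frac{|S|}{2k^m}.
\]
Fix a choice of $\lambda$ that attains this bound, and delete one end of every long edge. We are left with a set $T\subseteq Z$ of size at least $|S|/(2k^m)$ that contains no long edge.

If $(x,a)\in T$, then each vertex $(x',a')$ in its closed neighbourhood in $T$ is determined by $x'$, and $x'$ differs from $x$ in fewer than $r$ positions. So these closed neighbourhoods have size at most $B=\sum_{j<r}\binom mjN^j$. Choosing vertices greedily gives an independent set of size at least $|T|/B$ in $Z$. Thus $|T|\leq B\,\alpha(G^{\boxtimes m})$, as required.
\end{proof}

Let $\mathrm{h}$ denote the binary entropy function. For $N\geq2$ and $k\geq N^2$, put
\[
\delta_k=\frac{\log N}{\log k}\leq\frac12,\qquad\eta_k=N^{\delta_k}\,2^{\mathrm{h}(\delta_k)}.
\]
For fixed $N$, the number $\eta_k$ decreases to $1$ as $k\to\infty$.

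\begin{lemma}\label{lem:obstruction}
Let $G$ be a graph on $N\geq2$ vertices, let $k\geq N^2$ and let $\ell\geq1$. If $G\boxtimes E_\ell\lesssim G\circ E_k$, then
\[
\ell\,\cf(G)\leq\eta_k\,k\,\Theta(G).
\]
\end{lemma}
\begin{proof}
Take a cohomomorphism $(G\boxtimes E_\ell)^{\boxtimes n}\to(G\circ E_k)^{\boxtimes m}$ with $n\leq m=n+o(n)$, and let $S$ be its image. The same map is a cohomomorphism to the edgeless graph on $S$. Applying $\cf$ gives $(\ell\,\cf(G))^n\leq|S|$.

The domain is a disjoint union of copies of $G^{\boxtimes n}$, each with $N^n$ vertices. Vertices in different copies have distinct, non-adjacent images. Hence $S$ induces a subgraph of maximum degree at most $N^n\leq N^m\leq k^r$, where $r=\lceil\delta_km\rceil$.

Every integer $j<r$ satisfies $j\leq\delta_km$. By the standard entropy bound on sums of binomial coefficients,
\[
\sum_{j<r}\binom mjN^j\leq N^{\delta_km}\,2^{\mathrm{h}(\delta_k)m}=\eta_k^m.
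\]
Lemma~\ref{lem:sparse} now gives $(\ell\,\cf(G))^n\leq2(\eta_k\,k\,\Theta(G))^m$. Take $n$th roots and let $n\to\infty$.
\end{proof}

\subsection{The limiting distance}

\begin{theorem}\label{th:dist}
For every graph $G$,
\[
\lim_{k\to\infty}\frac{d(G\circ E_k,G\boxtimes E_k)}{k}
=\sup_H\frac{d(G\circ H,G\boxtimes H)}{\cf(H)}
=\cf(G)-\Theta(G).
\]
\end{theorem}
\begin{proof}
Let $H$ be a graph and $F\in\X$. By Lemma~\ref{lem:sandwich} and Theorem~\ref{th:duality}(b),
\[
0\leq F(G\boxtimes H)-F(G\circ H)\leq\bigl(F(G)-\Theta(G)\bigr)F(H)\leq\bigl(\cf(G)-\Theta(G)\bigr)\cf(H).
\]
This bounds the supremum from above. Since $\cf(E_k)=k$, it remains to prove a matching lower bound for $H=E_k$ as $k\to\infty$. We may assume $\Theta(G)<\cf(G)$, so that $G$ has $N\geq2$ vertices.

For $k\geq N^2$, let
\[
\ell=\Bigl\lfloor\frac{\eta_k\,k\,\Theta(G)}{\cf(G)}\Bigr\rfloor+1.
\]
Then $k/\ell\to\cf(G)/\Theta(G)>1$, so $\ell\leq k$ for large $k$. By Lemma~\ref{lem:obstruction} we do not have $G\boxtimes E_\ell\lesssim G\circ E_k$. By Theorem~\ref{th:duality}(c) there is therefore an $F\in\X$ with $\ell F(G)>F(G\circ E_k)$. Also $F(G\circ E_k)\geq k\Theta(G)$, by Lemma~\ref{lem:sandwich}. For large $k$ we obtain
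\begin{align*}
d(G\circ E_k,G\boxtimes E_k)&\geq kF(G)-F(G\circ E_k)\\
&\geq\Bigl(\frac k\ell-1\Bigr)F(G\circ E_k)
\geq\Bigl(\frac k\ell-1\Bigr)k\,\Theta(G).
\end{align*}
After division by $k$, the last expression converges to $\cf(G)-\Theta(G)$.
\end{proof}

\begin{corollary}\label{cor:char}
A graph $G$ satisfies $d(G\circ H,G\boxtimes H)=0$ for all $H$ if and only if $\Theta(G)=\cf(G)$. In particular, $\Xlex\neq\X$.
\end{corollary}
\begin{proof}
The first statement is immediate from Theorem~\ref{th:dist}. For the second, use that $\Theta(C_5)=\sqrt5<5/2=\cf(C_5)$ \cite{Lovasz}.
\end{proof}

\begin{remark}
For $G=C_5$ and $k\geq5^{100}$ we have $\eta_k<1.08<\sqrt5/2$. Lemma~\ref{lem:obstruction} with $\ell=k$ then shows that $C_5\boxtimes E_k\not\lesssim C_5\circ E_k$. So the lexicographic power on the left-hand side of Lemma~\ref{lem:stagger} cannot be replaced by a strong power, even if $t+1$ is relaxed to $t+o(t)$.
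\end{remark}

\section{Discussion and open problems}\label{sec:discussion}

We have shown that the lexicographic and the strong product are interchangeable for zero-error channel coding, although they are not asymptotically equivalent. For the graph limit approach, this means that it suffices to construct sequences that converge in $\dlex$, which is a strictly weaker requirement than convergence in $d$.

Our codes lose one block out of $t+1$, and so they reach the capacity only in the limit. We do not know whether this loss can be avoided in the following small case.

\begin{problem}
Is there an $n\geq1$ with $\alpha((C_7\circ\overline{C_7})^{\boxtimes n})=7^n$?
\end{problem}

In the disjunctive product $G*H$, two pairs are adjacent as soon as they are adjacent in one coordinate. This graph contains all edges of $G\circ H$, and our staggering argument does not apply to it.

\begin{problem}
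Is $\Theta(G*H)=\Theta(G\boxtimes H)$ for all graphs $G$ and $H$?
\end{problem}

The spectral points of Section~\ref{sec:dist} come from duality, and we have no formula for them.

\begin{problem}
Construct an explicit element of $\X\setminus\Xlex$.
\end{problem}

Finally, the orbit constructions of \cite{dBBZ} look for subgroups that are independent sets in Cayley graphs. Corollary~\ref{cor:bundle} applies to the cosets of any subgroup, independent or not, and allows the graph on the subgroup and the graph on the cosets to be coded jointly. It would be interesting to know whether this improves any of the lower bounds for small odd cycles.

\appendix
\section{Duality for the capacity preorder}\label{sec:app}

Here we prove the lemma used in Theorem~\ref{th:reduced}. We apply Strassen's theorem in the following form.

\begin{theorem}[{\cite{Strassen}; see \cite[Section~3]{WZ} or \cite[Appendix~A]{dBBZ}}]\label{th:strassen}
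Let $\mathcal R$ be a commutative semiring with a preorder $\preceq$ such that:
\begin{enumerate}[\upshape(i)]
\item if $a\preceq b$, then $a+c\preceq b+c$ and $ac\preceq bc$ for all $c$;
\item for $m,n\in\NN$, we have $m\preceq n$ if and only if $m\leq n$;
\item every nonzero $a$ satisfies $1\preceq a\preceq n$ for some $n\in\NN$.
\end{enumerate}
Let $\mathcal Y$ be the set of $\preceq$-monotone semiring homomorphisms $\mathcal R\to\RR_{\geq0}$, and let $Q(a)=\max\{m\in\NN:m\preceq a\}$. Then $\mathcal Y$ is nonempty, and every $a$ with $2\preceq a$ satisfies
\[
\sup_nQ(a^n)^{1/n}=\min_{F\in\mathcal Y}F(a).
\]
\end{theorem}

We take $\mathcal R$ to be the isomorphism classes of graphs under $\sqcup$ and $\boxtimes$. The zero is the empty graph, which has capacity $0$. We write $A\preceq B$ if $\Theta(A\boxtimes K)\leq\Theta(B\boxtimes K)$ for all graphs $K$. Comparing graphs through their products with all other graphs goes back, for the independence number, to Rosenfeld \cite{Rosenfeld}; see also \cite{Acin,AGT}. The passage from products to sums below is the usual binomial argument, as in \cite{Schrijver,WZ}.

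\begin{lemma}\label{lem:app}
For every nonempty graph $G$ there is a $\preceq$-monotone $F\in\X$ with $F(G)=\Theta(G)$.
\end{lemma}
\begin{proof}
Clearly $\preceq$ is a preorder, and $A\leq B$ implies $A\preceq B$. This gives (iii) and one direction of (ii). The other direction follows by taking $K=E_1$.

For (i), suppose $A\preceq B$. By definition $A\boxtimes C\preceq B\boxtimes C$ for every $C$, and so $A^{\boxtimes j}\preceq B^{\boxtimes j}$ for every $j$. The independence number is additive under $\sqcup$, and $\Theta$ is superadditive by Theorem~\ref{th:duality}(a). Hence, for all $C$, $K$ and $n$,
\begin{align*}
\alpha\bigl(((A\sqcup C)\boxtimes K)^{\boxtimes n}\bigr)
&=\sum_{j=0}^n\binom nj\alpha\bigl(A^{\boxtimes j}\boxtimes C^{\boxtimes(n-j)}\boxtimes K^{\boxtimes n}\bigr)\\
&\leq\sum_{j=0}^n\binom nj\Theta\bigl(B^{\boxtimes j}\boxtimes C^{\boxtimes(n-j)}\boxtimes K^{\boxtimes n}\bigr)\\
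&\leq\Theta\bigl((B\sqcup C)\boxtimes K\bigr)^n.
\end{align*}
Taking $n$th roots gives $A\sqcup C\preceq B\sqcup C$. So Theorem~\ref{th:strassen} applies, and $\mathcal Y\subseteq\X$.

We have $\alpha(G^{\boxtimes n})\leq Q(G^{\boxtimes n})$, because $\leq$ implies $\preceq$. Taking $K=E_1$ gives $Q(G^{\boxtimes n})\leq\Theta(G)^n$. Thus $\sup_nQ(G^{\boxtimes n})^{1/n}=\Theta(G)$. If $G$ is not complete, then $E_2\preceq G$, and Theorem~\ref{th:strassen} provides the required $F$. If $G$ is complete, then $E_1\leq G\leq E_1$, so every $F\in\mathcal Y$ has $F(G)=1=\Theta(G)$.
\end{proof}

\end{document}
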